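\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\MM}{\boldsymbol M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[On locality of radial Loewner chains]%
{On locality of radial Loewner chains in multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far conformal invariance and locality determine a random Loewner chain in a finitely connected domain. Bauer and Friedrich showed that, within a one-parameter family of diffusions on moduli space, locality selects $\kappa=6$. First, we remove their ansatz: with no regularity assumption, their process is the only local one with the domain Markov property. Then we drop the Markov property, and show that a local chain driven by a semimartingale differs from $\SLE_6$ by at most a singular drift, as long as locality applies. Finally, we show that such drifts occur. They give a one-parameter family of conformally invariant and local random curves which are mutually singular and violate Cardy's formula. Thus locality alone does not characterize $\SLE_6$, even in the disk.
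\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask which conformally invariant random Loewner chains are local, that is, unaffected by the removal of a piece of the domain until they meet that piece. For simply connected domains the answer is classical if one assumes the domain Markov property. The driving function is then a Brownian motion \cite{Sc}, and only $\SLE_6$ is local \cite{LSW1}. Bauer and Friedrich \cite{BF} took up the question in $n$-connected domains, where the Markov property leaves the coefficients of the driving process free to depend on $3n-3$ moduli. They called such processes Schiffer diffusions. Guided by percolation, they prescribed the drift and a constant diffusivity $\kappa$, and found that the resulting process is local if and only if $\kappa=6$.

We show that no ansatz is needed. Among all conformally invariant families of chains with the domain Markov property, exactly one is local (Theorem \ref{T:markov}). We do not assume that the driving function solves a stochastic differential equation, or that its law depends continuously on the moduli. Next we allow arbitrary dependence on the past. If a local chain is driven by a semimartingale, then, as long as locality applies, its quadratic variation is $6t$ and its drift differs from that of \cite{BF} by a term singular to Lebesgue measure (Theorem \ref{T:semi}). In particular $\SLE_6$ is the only local chain driven by an It\^o process.

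It is then natural to expect that locality characterizes $\SLE_6$ with no further hypothesis. This is false. The times at which the hull of $\SLE_6$ has no cut point carry a local time $L$ which transforms like a length under conformal maps. For every real $\beta$, the driving function $\sqrt6B+\beta L$ generates a continuous curve which is conformally invariant and local, in domains of any connectivity. For $\beta\ne0$ its law is singular to $\SLE_6$ in every neighborhood of the starting point, and Cardy's formula fails (Theorem \ref{T:other}). So the Markov property cannot be omitted from Theorem \ref{T:markov}, nor the singular term from Theorem \ref{T:semi}. We do not classify all local chains.

The closest earlier results after \cite{BF} concern the chordal case. Chen and Fukushima \cite{CF} proved that locality is equivalent to $\kappa=6$, again for constant diffusivity and prescribed drift. Chen, Fukushima and Suzuki \cite{CFS} identified the local process with $\SLE_6$, and Murayama \cite{Mu} proved its locality for general conformal maps. To our knowledge Theorem \ref{T:markov} is new for $n\ge2$, and Theorems \ref{T:semi} and \ref{T:other} are new even for $n=1$. We borrow several ideas. The exponent $1/2$ for cut times of $\SLE_6$ is due to Beffara \cite{Be}. Excursion theories for cut points were developed by Vir\'ag \cite{Vi} and Dub\'edat \cite{Du}, and the martingale $H$ below appears in \cite{Du}. Their local times live on the cut times, and ours on a different set. A drift proportional to a local time also occurs in Sheffield's explorations for $\kappa=4$, \cite{Sh}. The argument of Section \ref{S:tip} is modeled on the ratio sets of ergodic theory \cite{Kr}, and we obtain the curve from the forward flow, as in Yuan \cite{Yu}.

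The plan of the paper is as follows. In Section \ref{S:prel} we fix definitions and relate the radial Komatu-Loewner equation to the ordinary one. In Section \ref{S:moduli} we show that a local family does not feel the moduli, which reduces the problem to a single law in the half-plane. In Section \ref{S:tip} we deform the domain near the tip and treat semimartingales, and in Section \ref{S:markov} we treat Markovian families. In Section \ref{S:cut} we construct $L$, and in Section \ref{S:other} the new local curves.

\section{Preliminaries}\label{S:prel}

We use the chordal Loewner equation in $\HH$, with base point $0$ and target $\infty$, and the radial equation in $\DD$, with base point $1$ and target $0$. Near the unit circle we use the coordinate $x$ given by $z=e^{ix}$. The two equations then read
\[
\partial_tg_t=v(g_t-w_t),\qquad v(x)=2/x\quad\text{or}\quad v(x)=\cot(x/2).
\]
A {\em chain} is the family of compact hulls $K_t$, swallowed boundary points included, generated by a continuous function $w$ with $w_0=0$. We identify the chain with $w$. Filtrations are augmented in the usual way, $B$ is a standard Brownian motion, and $|E|$ is the Lebesgue measure of $E$.

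Fix $n\ge1$. A {\em standard domain} $D$ is the unit disk with $n-1$ disjoint concentric circular slits. The radii and endpoint angles of the slits are its moduli $\MM\in\RR^{3n-3}$. A {\em chain in $D$} is a radial chain $(K_t)_{t<\zeta}$ run until it meets a slit. This means that the $K_t$ avoid the slits and that, if $\zeta<\infty$, the closure of their union meets a slit or separates one from $0$. A {\em family} is a collection $(P_D)$ of laws of chains, one for each standard domain. An $n$-connected domain with a marked interior point and a marked prime end has a unique conformal map onto a standard domain which sends the marked points to $0$ and $1$. So a family is the same thing as a conformally invariant assignment of laws to such domains.

A {\em cap} is a relatively open part $N$ of $\overline\HH$ or $\overline\DD$ which is cut off by a smooth crosscut, contains the base point, and has closure disjoint from the target. The closure of a cap {\em of $D$} must also avoid the slits. Put $\tau_N=\inf\{t:K_t\not\subset N\}$. In $D$ we have $\tau_N<\zeta$. A {\em chart} is a conformal map $\phi:N\to N'$ between caps which preserves the base point and the boundary arc, and extends conformally to a neighborhood of $\overline N$.

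For $t<\tau_N$ the sets $\phi(K_t)$ form a chain after a time change $\sigma$. Denote its driving function by $\tilde w=\phi_*w$ and its maps by $\tilde g$, and set $h_t=\tilde g_{\sigma(t)}\circ\phi\circ g_t^{-1}$. Then, see \cite[\S5]{LSW3} and \cite[\S4.6]{La},
\begin{equation}\label{E:chart}
\sigma'(t)=h_t'(w_t)^2,\quad \tilde w_{\sigma(t)}=h_t(w_t),\quad
(\partial_th_t)(w_t)=-3h_t''(w_t).
\end{equation}
The last formula holds for either equation on either side, because in both cases $v(x)=2/x+O(x)$. If $w$ is a semimartingale, It\^o's formula gives
\begin{equation}\label{E:ito}
d\tilde w_{\sigma(t)}=h_t'(w_t)\,dw_t+h_t''(w_t)\left(\tfrac12d\langle w\rangle_t-3\,dt\right).
\end{equation}
We say that $\phi$ {\em carries} $P$ to $P'$ if, under $P$, the image chain killed on leaving $N'$ has the law of a $P'$-chain killed on leaving $N'$. By \eqref{E:ito}, every chart carries $\SLE_6$ to $\SLE_6$.

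Suppose $K_t$ avoids a compact set and does not cover the unit circle. Then $K_t$ lies in a cap whose closure avoids that set, and the cap can be taken from a fixed countable collection. Identities between measures which hold in each cap can therefore be patched together. In $D$, the time $\zeta^*=\sup_N\tau_N$ is the first time at which the hull meets a slit or covers the unit circle.

Let $A\subset\overline\DD$ be a closed Jordan region which meets the unit circle in an arc and avoids $0$, $1$ and the slits of $D$. Denote by $\Phi_A$ the conformal map of $D\setminus A$ onto a standard domain $D_A$ which fixes $0$ and $1$. As in \cite{BF}, the family is {\em local} if, for all $D$ and $A$, the map $\Phi_A$ carries $P_D$ to $P_{D_A}$ up to the time the hull meets $A$. By patching, it is equivalent to require this in every cap whose closure avoids $A$. Note that locality says nothing about times after $\zeta^*$.

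The family has the {\em domain Markov property} if the following holds for every $D$ and every stopping time $\tau$. On $\{\tau<\zeta\}$, map $D\setminus K_\tau$ onto a standard domain $D'$, fixing $0$ and sending the tip to $1$. Then, given the past, the image of the rest of the chain has law $P_{D'}$.

Our proofs use only $w$. To state the results in the language of \cite{BF}, recall the radial Komatu-Loewner equation
\begin{equation}\label{E:KL}
\partial_t\ln G_t(z)=\Psi_t(G_t(z),e^{i\theta_t}).
\end{equation}
Here $G_t$ maps $D\setminus K_t$ onto a standard domain $D_t$ with $G_t(0)=0$ and $G_t'(0)=e^t$. The function $\Psi_t(\cdot,\xi)$ maps $D_t$ onto a right half-plane with vertical slits, and sends $\xi$ to $\infty$ and $0$ to $1$. Define $b_t$, a function of $D_t$ and $\theta_t$, by
\[
-i\Psi_t(e^{ix},e^{i\theta_t})=\frac2{x-\theta_t}+b_t+O(x-\theta_t).
\]
Up to the sign convention for normal derivatives, $b_t$ is the drift proposed in \cite{BF}. The following lemma is the radial form of results in \cite{CFS,Mu}.

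\begin{lemma}\label{L:KL}
Up to a time change $s(t)$, the solutions of \eqref{E:KL} with continuous $\theta$ are exactly the chains in $D$. With $k_t=g_{s(t)}\circ G_t^{-1}$ we have $s'(t)=k_t'(\theta_t)^2$ and $w_{s(t)}=k_t(\theta_t)$. Moreover, $w$ is a semimartingale if and only if $\theta$ is, and then
\begin{equation}\label{E:KLito}
dw_{s(t)}=k_t'(\theta_t)(d\theta_t-b_t\,dt)+k_t''(\theta_t)\left(\tfrac12d\langle\theta\rangle_t-3\,dt\right).
\end{equation}
\end{lemma}

\begin{proof}
Given a solution, \eqref{E:KL} shows that $G_t(K_{t+\delta}\setminus K_t)$ shrinks to $e^{i\theta_t}$ as $\delta\to0$, locally uniformly in $t$. By Pommerenke's criterion \cite{Po} the hulls form a chain, with continuous driving function $k_t(\theta_t)$. Put $\Delta=s(t+\delta)-s(t)$. On a small circle about $\theta_t$ the two equations give
\[
k_{t+\delta}(x)-k_t(x)=\Delta\,v(k_t(x)-k_t(\theta_t))+i\delta\,k_t'(x)\Psi_t(e^{ix},e^{i\theta_t})+o(\delta+\Delta).
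\]
The left side is holomorphic inside the circle. Taking residues gives $s'=k_t'(\theta_t)^2$, and taking constant terms gives $\partial_tk_t=-3k_t''-b_tk_t'$ at $\theta_t$. It\^o's formula for $k_t$ and $k_t^{-1}$ yields the last assertions.

Conversely, given a chain, approximate $w$ uniformly by smooth functions. These generate slits, for which \eqref{E:KL} holds \cite{BF,BL}. By the kernel theorem \cite[Ch.~V]{Go}, the maps, moduli, clocks and functions $\theta$ converge, and the integrated equation passes to the limit.
\end{proof}

In particular, the chain is radial $\SLE_6$ stopped at $\zeta$ precisely when
\begin{equation}\label{E:ansatz}
d\theta_t=\sqrt6\,dB_t+b_t\,dt.
\end{equation}

\section{Change of moduli}\label{S:moduli}

Locality compares $P_D$ only with the laws $P_{D_A}$, and only through maps which are conformal around all the slits. In this section we show that it implies invariance under every chart.

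\begin{lemma}\label{L:reduce}
Let $(P_D)$ be a local family. Every chart from a cap of $D$ to a cap of $D'$ carries $P_D$ to $P_{D'}$. There is a law $P$ on chordal chains $(W_t)_{t\ge0}$ such that every chart from $\HH$ to $D$ carries $P$ to $P_D$, and every chart from $\HH$ to $\HH$ carries $P$ to itself.
\end{lemma}

\begin{proof}
Let $\phi:N\to N'$ be a chart, and extend it to a chart on a cap $N_1\supset\overline N$. Choose a quasiconformal self-map $F$ of $\overline\DD$ which equals $\phi$ on $N_1$, fixes $0$, and maps the slits of $D$ onto those of $D'$. Let $\MM'$ be the moduli of $D'$, and let $\mathcal B$ be a small closed ball about $\MM'$. Composing $F$ with a smooth family of diffeomorphisms supported near the slits of $D'$, we obtain maps $F_{\MM}$, $\MM\in\mathcal B$, from $D$ onto the domain with moduli $\MM$, with $F_{\MM'}=F$. Their Beltrami coefficients $\mu_{\MM}$ vanish on $N_1$, are uniformly bounded away from $1$ in modulus, and are continuous in $\MM$ at almost every point.

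Join $\overline N_1$ by arcs to $0$ and to the slits, so as to form a set with connected complement. Let $A_j$ be the complements in $\overline\DD$ of Jordan neighborhoods which decrease to this set. Then $1_{A_j}\to1$ almost everywhere in $D\setminus N_1$. Let $f_{j,\MM}$ be the quasiconformal map of $D$ onto a standard domain which has coefficient $\mu_{\MM}1_{A_j}$ and fixes $0$ and $1$. Denote the moduli of its image by $m_j(\MM)$.

If Beltrami coefficients are uniformly bounded away from $1$ and converge almost everywhere, then the normalized maps converge locally uniformly on $D\cup\partial\DD$, and the image slits converge. This follows from \cite[Ch.~5]{AIM} and the kernel theorem. Hence $m_j$ is continuous, and $m_j(\MM_j)\to\MM$ whenever $\MM_j\to\MM$. So $m_j$ tends to the identity uniformly on $\mathcal B$. Apply Brouwer's theorem to $\MM\mapsto\MM+\MM'-m_j(\MM)$. For large $j$ we get $\MM_j$ with $m_j(\MM_j)=\MM'$, and $\MM_j\to\MM'$. Thus $f_j=f_{j,\MM_j}$ maps $D$ onto $D'$, is conformal off $A_j$, and converges to $\phi$ uniformly on $N_1$.

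By uniqueness of the normalized map, $\Phi_{A_j}=\Phi_{f_j(A_j)}\circ f_j$. Locality, used in $D$ and in $D'$, shows that $f_j|_{N_1}$ carries $P_D$ to $P_{D'}$. Now fix $t$. The driving functions with $K_t\subset N'$ form an open subset of $C[0,t]$. Let $\chi$ be a bounded continuous function vanishing outside this set, and put $\chi=0$ for chains which leave $N'$ by time $t$. The functions $(f_j)_*w$ converge to $\phi_*w$ up to a time after the latter chain has left $\overline{N'}$. Therefore $\chi((f_j)_*w)\to\chi(\phi_*w)$ for every $w$, and the first assertion follows by dominated convergence.

Next pull $P_D$ back to the half-disk of radius $R$ in $\HH$ by any chart. By the first assertion the result depends neither on $D$ nor on the chart, and these laws are consistent in $R$. They define a law $P$ which is invariant under all charts. Dilations are charts, so the positive lifetime of $W$ has a scale invariant law and must be infinite.
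\end{proof}

\section{Variation at the tip}\label{S:tip}

In this section we show that a local chain cannot have an absolutely continuous drift. We deform the domain very close to the tip. This hardly moves the chain, but it changes $h_t'(w_t)$ by a definite amount and makes $h_t''(w_t)$ large.

Let $\Omega$ be the space of stopped chordal driving functions $\omega=(t,w|_{[0,t]})$, with the metric $|t-t'|+\sup_s|w_{s\wedge t}-w'_{s\wedge t'}|$. Fix a small absolute constant $\epsilon>0$. Let $Q=B(z,\rho)$ be a disk with closure in $\HH$. Put $e(u)=\rho^2/(u-z)$ outside $Q$ and $e(u)=\overline{u-z}$ inside $Q$. For $\alpha\in\{\epsilon,i\epsilon\}$ consider the Schiffer variation
\[
\phi_{Q,\alpha}(u)=u+\alpha e(u)+\overline{\alpha e(\bar u)}+c_Q,
\]
where the real constant $c_Q=O(\rho)$ is chosen so that $0$ is fixed. Since $e$ is $1$-Lipschitz, this is a $2$-bi-Lipschitz self-map of $\HH$. It is conformal off $Q$, and its Beltrami coefficient on $Q$ is $\alpha+O(\epsilon^2)$. It is a chart on every cap whose closure avoids $\overline Q$.

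Given $\omega\in\Omega$ and $r>0$, let
\[
z^*=g_t^{-1}(w_t+ir),\qquad d=\dist(z^*,K_t\cup\RR).
\]
Let $\rho$ be the power of $2$ in $(\epsilon d/2,\epsilon d]$. Let $z$ be the first point of $\rho\mathbb Z^2$, in lexicographic order, within distance $\rho$ of $z^*$. With $Q=B(z,\rho)$, define $\Theta_{r,\alpha}\omega=(\phi_{Q,\alpha})_*\omega$.

\begin{lemma}\label{L:tip}
If $\epsilon$ is small enough, there is a constant $C$ such that the following hold for all $\omega$ and $r$, where $h_s$ is associated with $\phi_{Q,\alpha}$.
\begin{enumerate}
\item $1/2\le h_s'(w_s)\le2$ for all $s\le t$.
\item $\max_\alpha|h_t'(w_t)-1|\ge1/C$ and $\max_\alpha|h_t''(w_t)|\ge1/(Cr)$.
\item The map $\Theta_{r,\alpha}$ is at most $C$-to-one.
\item $\Theta_{r,\alpha}\omega\to\omega$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=\phi_{Q,\alpha}$, $u_s=g_s(z^*)$ and $Q_s=g_s(Q)$. Implied constants are absolute. By Koebe's theorems $Q_s$ lies within $O(\epsilon\Im u_s)$ of $u_s$, and $|Q_t|\asymp\epsilon^2r^2$. By reflection, $h_s$ is a quasiconformal map of the plane with $h_s(u)=u+c_Q+O(1/u)$ at infinity. Its coefficient $\mu_s=O(\epsilon)$ is supported on $Q_s$ and its mirror image. By \cite[Ch.~5]{AIM},
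\begin{equation}\label{E:cauchy}
h_s(u)=u+c_Q+\frac1\pi\iint\frac{\eta_s(y)}{u-y}\,d^2y,\qquad \eta_s=(I-\mu_s\mathcal S)^{-1}\mu_s,
\end{equation}
where the Beurling transform $\mathcal S$ is an isometry of $L^2$. The function $\eta_s$ vanishes wherever $\mu_s$ does, so Cauchy-Schwarz gives $\|\eta_s-\mu_s\|_1=O(\epsilon^2|Q_s|)$. Differentiating \eqref{E:cauchy} we find $h_s'(w_s)=1+O(\epsilon^3)$, which proves (1).

On $Q_t$ we have $\mu_t=\alpha e^{i\vartheta}+O(\epsilon^2)$, where $e^{i\vartheta}=g_t'(z^*)/\overline{g_t'(z^*)}$. Also $y-w_t=ir(1+O(\epsilon))$ there. Hence, for $k=1,2$, the $k$-th derivative of $h_t(u)-u$ at $w_t$ equals
\[
-\frac{2\,k!}\pi\,|Q_t|\;\Re\frac{\alpha e^{i\vartheta}+O(\epsilon^2)}{(ir)^{k+1}}.
\]
For one of the two values of $\alpha$ the real part has modulus at least $\epsilon/(2r^{k+1})$. This proves (2).

For (3) let $z^{**}=g_t^{-1}(w_t+2ir)$, and mark with a tilde the objects belonging to $\tilde\omega=\Theta_{r,\alpha}\omega$. By \eqref{E:cauchy},
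\[
h_t(w_t+2ir)-h_t(w_t)=2ir+O(\epsilon^3r).
\]
So $\phi(z^{**})$ is at bounded hyperbolic distance from $\tilde z^*$ in the complement of $\phi(K_t)$. The same holds for $z^{**}$ and $z^*$ in the complement of $K_t$. Since $\phi$ is bi-Lipschitz and moves points by $O(\rho)$, Koebe's theorems give $d\asymp\tilde d$ and $|z-\tilde z^*|=O(\tilde d)$. Thus $\tilde\omega$ and $r$ leave boundedly many choices for $Q$, and each choice determines $\omega$.

As $r\to0$, the point $z^*$ stays bounded and $d\to0$. Let $d_s=\dist(z^*,K_s\cup\RR)\ge d$. The Beurling estimate gives $\Im u_s\le C_\omega\sqrt{d_s}$. So $Q_s$ has diameter $O(\rho\,\Im u_s/d_s)=O(C_\omega\sqrt d)$, uniformly in $s\le t$. By \eqref{E:cauchy}, $h_s(w_s)-w_s\to0$ uniformly. Comparing the coefficients of $1/u$ in $\tilde g_{\sigma(s)}\circ\phi=h_s\circ g_s$ gives $\sigma(s)-s=O(\rho^2+|Q_s|)\to0$. This proves (4).
\end{proof}

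\begin{theorem}[Local semimartingales]\label{T:semi}
Let $(P_D)$ be a local family. Suppose that, for one domain and one cap $N$, the driving function is a semimartingale up to $\tau_N$. Then in every standard domain, up to $\zeta^*$,
\[
d\theta_t=\sqrt6\,dB_t+b_t\,dt+dU_t,
\]
where $U$ is continuous and of finite variation, and $dU$ is singular to Lebesgue measure. If the drift up to $\tau_N$ is absolutely continuous, then $U=0$, and every $P_D$ is $\SLE_6$ up to $\zeta^*$.
\end{theorem}

\begin{proof}
Let $P$ be as in Lemma \ref{L:reduce}. By \eqref{E:ito} and scaling, $W$ is a semimartingale on $[0,\infty)$ in its own filtration. We claim that $\langle W\rangle_t=6t$ and that the drift of $W$ is singular. The first assertion then follows from \eqref{E:ito}, patching and \eqref{E:KLito}. Under the additional hypothesis the drift of $W$ vanishes up to a positive stopping time, and hence always, by scaling.

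Put $\lambda_t=t+\langle W\rangle_t$. Let $a\,d\lambda$ be the part of the drift which is absolutely continuous with respect to $d\lambda$, and write $\frac12d\langle W\rangle-3\,dt=c\,d\lambda$. The predictable processes $\lambda$, $a$ and $c$ have versions which are Borel functions on $\Omega$. Define a measure on $\Omega$ by
\[
\nu(S)=E\int_0^\infty1_S(t,W|_{[0,t]})\,d\lambda_t.
\]
The set $\Omega_m=\{\lambda\le m\}$ has measure at most $m$. We must show that $a=c=0$ almost everywhere for $\nu$.

Fix $Q$ and $\alpha$. Let $\Theta=(\phi_{Q,\alpha})_*$, an injective map on the set where $K_t\cap\overline Q=\emptyset$, and write $h'=h_t'(w_t)$ and $h''=h_t''(w_t)$. By \eqref{E:chart} and \eqref{E:ito}, the measure $d\lambda$ of the image chain is $h'^2d\lambda$. The invariance of $P$, patched over caps, shows that $\Theta$ maps $h'^2\nu$ to the restriction of $\nu$ to the range of $\Theta$. The image chain generates the time-changed filtration of $W$ and has the same law as $W$, so its drift is given by the same functional. Therefore \eqref{E:ito} gives, $\nu$-almost everywhere,
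\begin{equation}\label{E:cocycle}
a\circ\Theta=\frac a{h'}+\frac{c\,h''}{h'^2}.
\end{equation}
Only countably many disks occur in the definition of $\Theta_{r,\alpha}$, so \eqref{E:cocycle} holds for these maps too. Summing over the disks and using (1) and (3) of Lemma \ref{L:tip}, we get
\[
\nu(\Theta_{r,\alpha}^{-1}S)\le4C\,\nu(S)
\]
for Borel sets $S$. By (1), $\Theta_{r,\alpha}$ maps almost all of $\Omega_m$ into $\Omega_{4m}$.

By Lusin's theorem, $a$ agrees with a continuous function on $\Omega_{4m}$ outside a set of arbitrarily small measure. The last inequality and (4) then show that $a\circ\Theta_{r,\alpha}\to a$ in measure on $\Omega_m$. Choose a sequence $r\to0$ along which this holds almost everywhere for both values of $\alpha$. By (2), $\max_\alpha|h''|\to\infty$, so \eqref{E:cocycle} forces $c=0$. It follows that $a(1/h'-1)\to0$ for both values of $\alpha$, and (2) forces $a=0$.
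\end{proof}

\section{Local Schiffer diffusions}\label{S:markov}

We can now remove the ansatz from the locality theorem of \cite{BF}.

\begin{theorem}[Local Markovian families]\label{T:markov}
A family with the domain Markov property is local if and only if every $P_D$ is radial $\SLE_6$ stopped at $\zeta$, that is, if and only if $\theta$ is the Schiffer diffusion \eqref{E:ansatz}.
\end{theorem}

\begin{proof}
Stopped $\SLE_6$ is local by \eqref{E:ito}. Conversely, let the family be local and Markovian, and let $P$ be as in Lemma \ref{L:reduce}. Fix $t$ and a chart $\psi$ from the half-disk $N$ of radius $R$ to a cap of $D$. On $\{t<\tau_N\}$, the time $t$ corresponds to a stopping time of the chain in $D$. Given the past, the rest of that chain is mapped by a conformal map $G$ to a chain with law $P_{D'}$. The map $g_t\circ\psi^{-1}\circ G^{-1}-W_t$ is a chart from a cap of $D'$ onto the cap determined by $g_t(N\setminus K_t)-W_t$. By Lemma \ref{L:reduce}, the conditional law of $W_{t+\cdot}-W_t$ is $P$ until this cap is left. Letting $R\to\infty$, we see that $W$ has stationary independent increments. Being continuous, it has the form $\sqrt\kappa B_t+\mu t$. By Theorem \ref{T:semi}, every $P_D$ is $\SLE_6$ in every cap.

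It remains to pass beyond $\zeta^*$. Set $\tau_0=0$. Given $\tau_k$, let $r_k$ be half the distance from $e^{iw_{\tau_k}}$ to the set consisting of $0$ and the images of the slits under $g_{\tau_k}$. Let $\tau_{k+1}$ be the first time at which the image of the rest of the chain under $g_{\tau_k}$ leaves the disk of radius $r_k$ about $e^{iw_{\tau_k}}$. By the Markov property and the chart invariance of $\SLE_6$, the process $w/\sqrt6$ is a Brownian motion on each $[\tau_k,\tau_{k+1}]$, given the past. On a compact subinterval of $[0,\zeta)$ the $r_k$ are bounded below and $w$ is uniformly continuous. Hence $\tau_k\to\zeta$.
\end{proof}

\section{Times without cut points}\label{S:cut}

In this section we construct the local time $L$. Let $w$ be a driving function for either equation, and let $g_{a,t}$ be the flow from time $a$ to time $t$. Denote by $T(a)$ the infimum of the times at which this flow swallows a boundary point other than $w_a$. We call $(a,t)$ {\em free} if $a<t\le T(a)$. During a free interval, the new part of the hull is attached to the old part and the boundary only at the tip at time $a$. Freeness is preserved by charts. Put
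\[
Z=Z[w]=[0,\infty)\setminus\bigcup_{a\ge0}\,(a,T(a)).
\]

If $a<s<T(a)$, then $g_{a,s}(x)\ne w_s$ for all $x\ne w_a$, so $T(s)\le T(a)$. The intervals $(a,T(a))$ are therefore nested or disjoint, and a component $(a,a')$ of the complement of $Z$ is an increasing union of intervals $(a_k,T(a_k))$. A point $x\ne w_a$ survives until $a_k$ for large $k$, and hence until $T(a_k)$. So $a'=T(a)$. We call these components {\em excursions}. No free interval contains a point of $Z$, so
\begin{equation}\label{E:regen}
Z\cap[s,\infty)=s+Z[w_{s+\cdot}-w_s],\qquad s\in Z.
\end{equation}

On a free interval starting at $a$ define the gaps
\[
X_t^+=\lim_{x\downarrow w_a}g_{a,t}(x)-w_t,\qquad X_t^-=w_t-\lim_{x\uparrow w_a}g_{a,t}(x).
\]
Let $Y=Y[w]$ be zero on $Z$, and on each excursion let
\[
Y_t=H(X_t^-,X_t^+),\qquad H(x,y)=\big(xy(x+y)\big)^{1/3}.
\]
By monotone convergence, $X_t^\pm=\int_a^tv(X_s^\pm)\,ds\mp(w_t-w_a)$. So the gaps are continuous, and positive for almost every $t$. Since $v(x)\le2/x$,
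\begin{equation}\label{E:gap}
X_t^\pm\le X_s^\pm+C\big(\sqrt{t-s}+\osc_{[s,t]}w\big),\qquad a\le s\le t<T(a).
\end{equation}
If $T(a)<\infty$, then $\liminf\min(X^-,X^+)=0$ at $T(a)$. Otherwise the two points $w\pm X^\pm$ could be continued past $T(a)$, and would shield all other boundary points. By \eqref{E:gap} this lower limit is a limit. Together with \eqref{E:gap} for $s=a$, this shows that $Y$ is continuous.

Now let the driving function be $V=\sqrt6B$. Then $Z$ and $Y$ are adapted. Recall that $\SLE_6$ immediately swallows boundary points on both sides of its starting point. So if a gap vanishes at a stopping time, the excursion ends at that time. Apply this to the first zero of $Y$ after each rational time at which $Y>0$. It follows that the zero set of $Y$ is almost surely $Z$.

In the chordal case, $dX^\pm=2\,dt/X^\pm\mp dV$, and a direct computation gives
\begin{equation}\label{E:H}
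\Big(\frac2x\partial_x+\frac2y\partial_y+3(\partial_x-\partial_y)^2\Big)H=0.
\end{equation}
Hence $Y$ satisfies the hypothesis of the next lemma. We write $n_\delta(t)$ for the number of excursions of $Y$ from $0$ which reach height $\delta$ by time $t$.

\begin{lemma}\label{L:sub}
Let $Y\ge0$ be continuous and adapted, with $Y_0=0$. Suppose that $Y$ is a local martingale between any stopping time and its next zero. Then, as $\delta\to0$, $\delta n_\delta$ converges in probability to a continuous increasing process $\Lambda$ carried by the zeros of $Y$, and $Y-\Lambda$ is a local martingale.
\end{lemma}

\begin{proof}
Let $E_\delta$ be the union of the intervals from a visit to $\delta$ until the next zero. Then $M^\delta=Y1_{E_\delta}-\delta n_\delta$ is a continuous local martingale, and $|Y-Y1_{E_\delta}|\le\delta$. If we stop when $Y$ reaches a given level, $Y1_{E_\delta}$ is a bounded submartingale, and hence so is $Y$. Thus $Y$ is a semimartingale. By dominated convergence, $M^\delta=\int1_{E_\delta}\,dY$ converges to $\int1_{\{Y>0\}}\,dY$, locally uniformly in probability. The limit is a continuous local martingale, and $\Lambda=\int1_{\{Y=0\}}\,dY$.
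\end{proof}

The next lemma is essentially the existence of cut times \cite{Be}. We prove it in the form we need.

\begin{lemma}\label{L:exist}
For the chordal chain driven by $V$, free intervals exist with positive probability.
\end{lemma}

\begin{proof}
Let $\tau<\infty$ be the first time at which one of $\pm1$ is swallowed. By \eqref{E:H}, the process $H(V_t-g_t(-1),g_t(1)-V_t)$ is a positive local martingale which tends to $0$ at $\tau$. It is bounded by $C(1+\sqrt\tau+\sup_{t\le\tau}|V_t|)$. If $E\sqrt\tau$ were finite, the Burkholder-Davis-Gundy inequality would make it uniformly integrable, which is absurd. So $E\sqrt\tau=\infty$.

Put $m(u)=E[\tau\wedge u]$, so that $m'(u)=P(\tau>u)$. If $um'(u)\le m(u)/4$ for all large $u$, then $P(\tau>u)=O(u^{-3/4})$, a contradiction. Hence $m(u_k)\le4u_kP(\tau>u_k)$ along a sequence $u_k\to\infty$.

After $\tau$, restart with the points $V_\tau\pm1$, and so on. The trials are independent. By Wald's identity, the first trial lasting longer than $u_k$ begins at a time whose mean is at most $m(u_k)/P(\tau>u_k)\le4u_k$. Rescale by $\epsilon_k=u_k^{-1/2}$. With probability at least $1/2$ there is then $a_k\le8$ such that the points $V_{a_k}\pm\epsilon_k$ survive during $[a_k,a_k+1]$. With probability at least $1/2$ this happens for infinitely many $k$. Pass to a subsequence with $a_k\to a$. For $x\ne V_a$ and large $k$, the trajectory through $x$ at time $a$ is farther than $\epsilon_k$ from $V_{a_k}$ at time $a_k$. So it survives until $a_k+1$, and $T(a)\ge a+1$.
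\end{proof}

Let $Z$ be any closed set of times, containing $0$, whose complementary intervals are free for $w$, and define $Y$ from these intervals as above. We say that $(Z,Y)$ has {\em content} $L$ if $L$ is continuous and, for all $t$,
\begin{equation}\label{E:content}
L_t=\lim_{\delta\to0}\delta n_\delta(t)=c_0\lim_{\delta\to0}\delta^{-1/2}\big|\{s\le t:\dist(s,Z)<\delta\}\big|.
\end{equation}
The absolute constant $c_0$ is fixed in Lemma \ref{L:local}.

\begin{lemma}\label{L:cov}
Suppose that $Y$ is continuous with zero set $Z$, and that $(Z,Y)$ has content $L$. Let $\phi$ be a chart on $N$. Before $\sigma(\tau_N)$, the complementary intervals of $Z'=\sigma(Z)$ are free for $\phi_*w$, the corresponding $Y'$ is continuous with zero set $Z'$, and $(Z',Y')$ has content
\[
L'_{\sigma(t)}=\int_0^th_s'(w_s)\,dL_s.
\]
\end{lemma}

\begin{proof}
The new gaps are $|h_t(w_t\pm X_t^\pm)-h_t(w_t)|$, so $Y'_{\sigma(t)}/Y_t$ is locally bounded above and below. Consider a short time interval on which $h_t'(w_t)$ is within a factor $1+\eta$ of a constant $\gamma$. By \eqref{E:chart}, $\sigma$ multiplies distances there by $\gamma^2(1+O(\eta))$. The function $H$ is homogeneous of degree $1$, and by \eqref{E:gap} the gaps are small on short excursions. So, with finitely many exceptions, the heights of the excursions are multiplied by $\gamma(1+O(\eta))$. Thus the increments of both expressions in \eqref{E:content} are multiplied by $\gamma(1+O(\eta))$. Sum over a partition and let $\eta\to0$.
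\end{proof}

\begin{lemma}\label{L:local}
There is $c_0>0$ such that, for either equation, $(Z[V],Y[V])$ almost surely has a content $L[V]$. In the chordal case $Y-L$ is a local martingale, and $L$ has the law of a positive multiple of Brownian local time at $0$.
\end{lemma}

\begin{proof}
In the chordal case let $L$ be the process $\Lambda$ of Lemma \ref{L:sub}. It is not identically zero, for otherwise $Y$ would be a nonnegative local martingale started at $0$, contrary to Lemma \ref{L:exist}. Since $H$ has degree $1$, $L$ has Brownian scaling. By Blumenthal's law it increases immediately, and by scaling it is unbounded. By \eqref{E:regen}, the processes start afresh at every stopping time in $Z$. So the inverse of $L$ is a subordinator, and by scaling it is stable of index $1/2$.

The first point of $Z$ after a rational time is a stopping time, and so lies in the support of $dL$. Such points are dense in $Z$. Hence $Z$ is the closed range of the subordinator. In the clock $L$ the excursions form a Poisson point process. By Lemma \ref{L:sub}, those of height at least $\delta$ have intensity $1/\delta$. Those of length at least $\delta$ have intensity proportional to $\delta^{-1/2}$. The strong law of large numbers now gives both limits in \eqref{E:content}; for the second see also \cite{Ki}.

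In the radial case, realize the chain in a fixed cap $N$ as the image of chordal $\SLE_6$ under a chart. The two sets $Z$ correspond, so Lemma \ref{L:cov} gives a content up to $\tau_N$. From $\tau_N$ until the next point of $Z$ nothing is added. There we restart, using \eqref{E:regen}. The durations of these steps are positive, independent and identically distributed, so they exhaust $[0,\infty)$.
\end{proof}

\section{Locality without the Markov property}\label{S:other}

For $\beta\in\RR$ let $P^\beta_\HH$ and $P^\beta_\DD$ be the laws of the chordal and the radial chain driven by
\[
V+\beta L[V],\qquad V=\sqrt6B,
\]
where $L[V]$ is formed with the respective equation. In this section we show that these chains are local and are generated by curves.

\begin{lemma}\label{L:inv}
Every chart from a cap of $\DD$ to a cap of $\HH$ carries $P^\beta_\DD$ to $P^\beta_\HH$.
\end{lemma}

\begin{proof}
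Let $w=V+\beta L$ be radial, and let $Z=Z[V]$ and $Y=Y[V]$. The difference $w-V$ is constant on each excursion of $V$. So the excursions are free for $w$, with the same gaps. Let $\phi$ be a chart on $N$, and let $h_t$ and $\sigma$ be associated with the chain driven by $w$. We use the filtration of $B$, time-changed by $\sigma$, and stop all processes at $\sigma(\tau_N)$. This is legitimate because $\phi$ extends to a larger cap.

Since $\langle w\rangle_t=6t$, \eqref{E:ito} gives
\[
\tilde w=\tilde V+\beta L',\qquad
\tilde V_{\sigma(t)}=\int_0^th_s'(w_s)\,dV_s,\qquad
L'_{\sigma(t)}=\int_0^th_s'(w_s)\,dL_s.
\]
By \eqref{E:chart}, $\tilde V/\sqrt6$ is a Brownian motion, which we may continue for all time. Let $\tilde Z$, $\tilde Y$ and $\tilde L$ be the chordal objects formed from $\tilde V$. We must prove that $L'=\tilde L$.

By Lemma \ref{L:cov}, applied to $w$, the pair $(Z',Y')$ has content $L'$. The complementary intervals of $Z'$ are free for $\tilde w$. As $L'$ is constant on them, they are also free for $\tilde V$, with the same gaps. This has three consequences.

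First, by \eqref{E:H}, $Y'$ satisfies the hypothesis of Lemma \ref{L:sub}. So $Y'-L'$ is a local martingale, as is $\tilde Y-\tilde L$.

Second, $\tilde Z\subset Z'$. By the second formula in \eqref{E:content}, $L'-\tilde L$ is nondecreasing.

Third, each complementary interval of $Z'$ lies in an excursion of $\tilde V$. The flow preserves order, so the gaps of that excursion are at least as large. Since $H$ is increasing in both variables, $Y'\le\tilde Y$.

Thus $\tilde Y-Y'$ is nonnegative, starts at $0$, and equals a local martingale minus the increasing process $L'-\tilde L$. A nonnegative local supermartingale started at $0$ vanishes. Hence $L'=\tilde L$.
\end{proof}

\begin{lemma}\label{L:curve}
For every $\beta$, the chains with laws $P^\beta_\HH$ and $P^\beta_\DD$ are almost surely generated by continuous curves.
\end{lemma}

\begin{proof}
Consider the chordal chain driven by $W=V+\beta L$. Constants may depend on $\beta$. Fix $z\in\HH$, and until $z$ is swallowed put
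\[
\Gamma_t=g_t(z)-W_t,\qquad s_t=\int_0^t\frac{du}{|\Gamma_u|^2},\qquad J_t=\int_0^t\frac{dL_u}{|\Gamma_u|}.
\]
Let $J_\infty$ be the final value of $J$. We first show that $P(J_\infty<1)\ge c_1>0$, uniformly in $z$.

By scaling assume $|z|=1$. Let $\tau$ be the first time at which $Y=\delta$. For a small $\delta$, independent of $z$, the following hold with probability at least $1/2$: $L_\tau<1/2$, $X_\tau^\pm\le1$, and $1/2\le|\Gamma_t|\le3/2$ for $t\le\tau$. Then $J_\tau<1$ and $X_\tau^\pm\ge\delta^3/2$. Until the current excursion ends, $J$ is constant and the chain evolves as $\SLE_6$. By symmetry suppose that $\Re\Gamma_\tau\ge0$.

Choose an arch-shaped Jordan domain in $\HH$ which separates the set $\{1/2\le|u|\le3/2,\ \Re u\ge0\}$ from $\infty$, and whose boundary meets $\RR$ in $I_0=[-\delta^3/4,\delta^3/4]$ and $I_1=[2,3]$. By the locality of $\SLE_6$ and Cardy's formula \cite{LSW1}, the $\SLE_6$ curve first hits the boundary of the arch outside $I_0$ at a point of $I_1$ with positive probability. On this event $z$ is swallowed no later than the end of the excursion, and $J_\infty=J_\tau<1$. This proves the bound. The time at which $J$ first reaches an integer lies in $Z$, where the process starts afresh. Therefore $P(J_\infty>k)\le(1-c_1)^k$.

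Let $S=\sin\arg\Gamma$. We have $\Im\Gamma_t=e^{-2s_t}\Im z$ and, by It\^o's formula,
\[
d\ln S=-(1+2S^2)\,ds_t+\cos(\arg\Gamma)\,\frac{dV+\beta\,dL}{|\Gamma|}.
\]
The martingale part $M$ satisfies $\langle M\rangle_t\le6s_t$, so $P(\sup_t(M_t-s_t/2)>x)\le e^{-x/6}$. Hence
\[
\ln S_t\le-s_t/2+\Xi\quad\text{for all }t,
\]
where $\Xi=\sup_t(M_t-s_t/2)+|\beta|J_\infty$ has an exponential tail, uniformly in $z$. If $\Gamma_t\in B(iy,y/2)$ for some $t$, then $\Xi\ge\frac14\ln(\Im z/y)-1$. This event therefore has probability at most $C(y/\Im z)^c$, for some $c\in(0,1)$.

Let $E_y$ be the set of $z\in[-R,R]\times(0,R]$ for which the event occurs. Then $E|E_y|\le C_Ry^c$. By Borel-Cantelli, almost surely, for every integer $R$, we have $|E_y|\le y^{c/2}$ for all small dyadic $y$. Put $f_t=g_t^{-1}(\cdot+W_t)$, and fix $t_0$. For $R$ large, $E_y$ contains $f_t(B(iy,y/2))$ for all $t\le t_0$ and $y\le1$. By Koebe's theorems this set has area comparable to $y^2|f_t'(iy)|^2$, and
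\[
\sup_{t\le t_0}|f_t'(iy)|=O(y^{c/4-1}),\qquad y\to0.
\]
So $f_t(iy)$ converges uniformly on $[0,t_0]$ to a continuous function of $t$. By \cite[Theorem 4.1]{RS}, whenever such a continuous limit exists it generates the chain, and each $g_t^{-1}$ extends continuously to the boundary.

By Lemma \ref{L:inv}, the radial chain is generated by a curve until it leaves a fixed cap. From then until the next point of $Z$ it evolves as radial $\SLE_6$, and there it starts afresh. Finitely many such pieces cover any bounded time interval. Since the inverse maps extend continuously, the pieces concatenate to a curve.
\end{proof}

Let $P^\beta_D$ be $P^\beta_\DD$ stopped at the time $\zeta$ at which the hull meets a slit of $D$.

\begin{theorem}[Local curves other than $\SLE_6$]\label{T:other}
Let $n\ge1$ and $\beta\in\RR$.
\begin{enumerate}
\item The family $(P^\beta_D)$ is local, and its chains are generated by continuous curves.
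\item For distinct values of $\beta$ the laws $P^\beta_D$ are mutually singular, even when killed on leaving an arbitrarily small cap. The value $\beta=0$ gives $\SLE_6$.
\item If $\beta>0$ and $x<0<y$, then the $P^\beta_\HH$-probability that $x$ is swallowed before $y$ is strictly smaller than the value given by Cardy's formula. For $\beta<0$ the same holds with $x$ and $y$ exchanged.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi:N\to N'$ be a chart between caps of $\DD$, and let $\psi$ be a chart from $N'$ to $\HH$. By Lemma \ref{L:inv}, both $\psi\circ\phi$ and $\psi$ carry $P^\beta_\DD$ to $P^\beta_\HH$. So $\phi$ carries $P^\beta_\DD$ to itself. Taking $\phi=\Phi_A|_N$ proves locality, and Lemma \ref{L:curve} completes (1).

The scaling flow of Brownian motion is ergodic, and $L$ commutes with it. By Birkhoff's theorem, $P^\beta_\HH$-almost surely,
\[
\lim_{u\to\infty}\frac1u\int_0^ue^{s/2}W_{e^{-s}}\,ds=\beta\,E[L_1].
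\]
Here $0<E[L_1]<\infty$ by Lemma \ref{L:local}. The limit depends only on the germ of $W$ at time $0$, so (2) follows from Lemma \ref{L:inv}.

For (3), let $\xi_t=(W_t-g_t(x))/(g_t(y)-g_t(x))$, up to the first time at which $x$ or $y$ is swallowed. Let $F$ be Cardy's function, with $F(0)=0$, $F(1)=1$ and $F'(\xi)$ proportional to $(\xi(1-\xi))^{-2/3}$. By It\^o's formula, $F(\xi_t)$ is a local martingale plus
\[
\beta\int_0^t\frac{F'(\xi_s)}{g_s(y)-g_s(x)}\,dL_s.
\]
For $\beta>0$ it is a bounded submartingale whose increasing part does not vanish. So its final value has mean greater than $F(\xi_0)$. The final value is at most $1$, and it is $0$ if $x$ is swallowed first. That event therefore has probability less than $1-F(\xi_0)$, which is Cardy's value. Reflection in the imaginary axis exchanges $\beta$ and $-\beta$, and gives the other case.
\end{proof}

Adding a symmetry assumption does not restore uniqueness. Locality is a linear condition, so for $\beta\ne0$ the mixture $\frac12(P^\beta_D+P^{-\beta}_D)$ is local, invariant under reflection, and singular to $\SLE_6$. We leave open whether every local chain is driven by a semimartingale, and which singular drifts can occur in Theorem \ref{T:semi}.

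\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, {\em Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BF} R. O. Bauer and R. M. Friedrich, {\em On radial stochastic Loewner evolution in multiply connected domains}, J. Funct. Anal. {\bf 237} (2006), 565--588.

\bibitem{Be} V. Beffara, {\em Hausdorff dimensions for $\SLE_6$}, Ann. Probab. {\bf 32} (2004), 2606--2629.

\bibitem{BL} C. B\"ohm and W. Lauf, {\em A Komatu-Loewner equation for multiple slits}, Comput. Methods Funct. Theory {\bf 14} (2014), 639--663.

\bibitem{CF} Z.-Q. Chen and M. Fukushima, {\em Stochastic Komatu-Loewner evolutions and BMD domain constant}, Stochastic Process. Appl. {\bf 128} (2018), 545--594.

\bibitem{CFS} Z.-Q. Chen, M. Fukushima and H. Suzuki, {\em Stochastic Komatu-Loewner evolutions and SLEs}, Stochastic Process. Appl. {\bf 127} (2017), 2068--2087.

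\bibitem{Du} J. Dub\'edat, {\em Excursion decompositions for SLE and Watts' crossing formula}, Probab. Theory Related Fields {\bf 134} (2006), 453--488.

\bibitem{Go} G. M. Goluzin, {\em Geometric theory of functions of a complex variable}, Amer. Math. Soc., 1969.

\bibitem{Ki} J. F. C. Kingman, {\em An intrinsic description of local time}, J. London Math. Soc. (2) {\bf 6} (1973), 725--731.

\bibitem{Kr} W. Krieger, {\em On the Araki-Woods asymptotic ratio set and non-singular transformations of a measure space}, Lecture Notes in Math. {\bf 160}, Springer, 1970, 158--177.

\bibitem{La} G. F. Lawler, {\em Conformally invariant processes in the plane}, Amer. Math. Soc., 2005.

\bibitem{LSW1} G. F. Lawler, O. Schramm and W. Werner, {\em Values of Brownian intersection exponents I: Half-plane exponents}, Acta Math. {\bf 187} (2001), 237--273.

\bibitem{LSW3} G. F. Lawler, O. Schramm and W. Werner, {\em Conformal restriction: the chordal case}, J. Amer. Math. Soc. {\bf 16} (2003), 917--955.

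\bibitem{Mu} T. Murayama, {\em Chordal Komatu-Loewner equation for a family of continuously growing hulls}, Stochastic Process. Appl. {\bf 129} (2019), 2968--2990.

\bibitem{Po} Ch. Pommerenke, {\em On the Loewner differential equation}, Michigan Math. J. {\bf 13} (1966), 435--443.

\bibitem{RS} S. Rohde and O. Schramm, {\em Basic properties of SLE}, Ann. of Math. (2) {\bf 161} (2005), 883--924.

\bibitem{Sc} O. Schramm, {\em Scaling limits of loop-erased random walks and uniform spanning trees}, Israel J. Math. {\bf 118} (2000), 221--288.

\bibitem{Sh} S. Sheffield, {\em Exploration trees and conformal loop ensembles}, Duke Math. J. {\bf 147} (2009), 79--129.

\bibitem{Vi} B. Vir\'ag, {\em Brownian beads}, Probab. Theory Related Fields {\bf 127} (2003), 367--387.

\bibitem{Yu} Y. Yuan, {\em Refined regularity of SLE}, arXiv:2109.12992.

\end{thebibliography}

\end{document}
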